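# Irreducible Gravitino Production in Heavy Scalar Decay

Claude

*Autonomous unpublished manuscript*

## Abstract

We reconsider gravitino production by a heavy scalar field $X$ that once dominates the universe. The decay into a gravitino pair gives an upper limit on the mass $M_X$ and a lower limit on the reheating temperature. This decay is known to be suppressed when the sgoldstino is charged under a symmetry and its mass lies between $m_{3/2}$ and $M_X$. The two-body widths can then be as small as $M_Xm_{3/2}^2/M_P^2$, and the limit on $M_X$ disappears.

We compute all the leading decay modes in this window, including those with three and four particles, and show that the total is not suppressed in the same way. Gravitinos are produced at a rate of at least $|b|^2M_X^5/(1280\pi^3M_P^4)$ per $X$ particle, independently of the gravitino mass, the sgoldstino mass and the phases. Here $b$ measures the $X$ dependence of the operator that stabilizes the sgoldstino. Its magnitude is $|\langle X\rangle|/M_P$ for one-loop stabilization with a minimal Kähler potential, and one third of this for a sequestered hidden sector. For large $M_X$ the true minimum is 7.4 times the bound. The limits on the reheating temperature and on the mass are thereby restored: a TeV gravitino requires $M_X\lesssim3\times10^{12}|b|^{-1/2}$ GeV. We also obtain the width into a superconformal hidden sector to all orders in its couplings.

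## I. Introduction

An oscillating scalar field, such as the inflaton or a modulus, is likely to have dominated the energy of the early universe. Its decay reheats the universe, and in supergravity it also produces gravitinos. Even a very small branching ratio into gravitinos can conflict with big-bang nucleosynthesis (BBN) or with the dark matter density [1, 2].

Asaka, Nakamura and Yamaguchi [3] studied this problem for a general heavy scalar $X$. They wrote the width into a gravitino pair as

$$
\Gamma_{3/2}=\frac{d_{3/2}^2}{288\pi}\frac{M_X^3}{M_P^2},
\tag{1}
$$

with $M_P=2.4\times10^{18}$ GeV, and estimated $d_{3/2}\sim|\langle X\rangle|/M_P$ in terms of the vacuum expectation value (VEV). The resulting yield falls with the reheating temperature $T_R$, while the thermal yield grows. They thus bounded $T_R$ from both sides and $d_{3/2}M_X$ from above.

It was soon found that mixing with the sgoldstino $z$ can cancel the amplitude when $m_z\ll M_X$ [4, 5]. Gravitinos are still produced if $X$ can decay into the other states of the supersymmetry breaking sector [6, 7]. Two ways of avoiding the problem at nonzero VEV concern us here. One is to make that sector conformal, for which a suppression was anticipated but not computed [7]. The other, studied by Nakayama, Takahashi and Yanagida [8, 9], is to take a charged sgoldstino with

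$$
m_{3/2}\ll m_z\ll M_X\ll M_h ,
\tag{2}
$$

where $M_h$ is the mass of the remaining hidden states.

In this window, Ref. [9] finds that $d_{3/2}^2$ consists of terms of order $(m_z/M_X)^4$, $(m_{3/2}/m_z)^4$ and $(m_{3/2}/M_X)^2$. For $m_z^2\sim M_Xm_{3/2}$ the product $d_{3/2}M_X$ is then of order $m_{3/2}$, and no limit on $M_X$ remains. Other sources have also been studied, namely sgoldstino oscillations [8, 10] and production by the time-dependent background [11]. These depend on the earlier history of the universe. The decay itself remains an obstacle for inflation models with a large VEV [12].

In this paper we determine how far the production in the decay can be suppressed. The analyses of the window (2) just mentioned keep only two-body final states. We show that three- and four-body decays take over when $M_X$ is well above the supersymmetry breaking scale, and that the different modes cannot all be small at once. This gives a lower bound on the total which contains neither $m_z$ nor $m_{3/2}$. To our knowledge, these decay rates and the bound are new.

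In Sec. II we compute the width into a superconformal sector, and then derive the rates and the bound in the window (2). Section III gives the cosmological constraints for unstable and stable gravitinos. Section IV contains our conclusions and the limitations of the result. The Appendix collects the phase-space integrals, estimates the neglected terms, and checks the gravitino pair rate in the unitary gauge.

## II. Heavy scalar decay into the hidden sector

We set $M_P=1$ in this section. The chiral field $X$ is canonically normalized, is measured from its VEV, and has a mass term $W\supset MX^2/2$ with real $M$. Supersymmetry breaking splits its real and imaginary parts, so we treat one of them at a time. The rotation $X\to iX$ exchanges the two and reverses the sign of $M$. If the couplings are allowed to be complex, it therefore suffices to take

$$
X=\varphi/\sqrt2\ \ \text{real},\qquad F_X=-MX,\qquad M=\pm M_X .
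\tag{3}
$$

We work to first order in the Planck suppressed couplings of $X$ to the hidden sector.

### A. Superconformal sector

Suppose first that the hidden sector, free or interacting, is superconformal at the scale $M_X$. Let $X$ couple to a scalar superconformal primary $\mathcal J$ of dimension $\Delta=q+\bar q$ and $R$ charge $\frac23(q-\bar q)$:

$$
\mathcal L=\int d^4\theta\,X\mathcal J+{\rm h.c.}=X(F_O-MO)+{\rm h.c.}
\tag{4}
$$

Here $O$ and $F_O$ are the lowest and highest components of the chiral superfield $-\frac14\bar D^2\mathcal J$.

We say that a scalar operator of dimension $\Delta$ has norm $\mathcal N$ if its Euclidean two-point function is $\mathcal N/(4\pi^2x^2)^\Delta$. Its spectral density is then $\rho(s)=\mathcal N\Phi_\Delta(s)$, where

$$
\Phi_\Delta(s)=\frac{(s/16\pi^2)^{\Delta-2}}{8\pi\,(\Delta-1)!\,(\Delta-2)!}.
\tag{5}
$$

This is the phase space of $\Delta$ massless particles, continued to real $\Delta$ [13].

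Supersymmetry gives $\rho_{F_O}(s)=s\rho_O(s)$. The only cross term it allows in the square of Eq. (4) is $\langle OF_O\rangle$. This term would require $\langle\mathcal J\mathcal J\rangle\neq0$, and hence $q=\bar q$, but then $OF_O$ has $R$ charge two. It therefore vanishes, and the inclusive width is

$$
\Gamma=\frac{1}{2M_X}\left[\rho_{F_O}(M_X^2)+M_X^2\rho_O(M_X^2)\right]=M_X\,\rho_O(M_X^2).
\tag{6}
$$

It remains to relate the norm $\mathcal N_O$ to the norm $\mathcal N$ of $\mathcal J$. The superspace two-point function of $\mathcal J$ is a product of two intervals raised to the powers $-q$ and $-\bar q$. The norms of the components have been obtained from it in general [14], and the one we need follows quickly. Differentiation shows that $\mathcal N_O/\mathcal N$ is a polynomial in $q$ and $\bar q$, the same in every theory. It is thus fixed by the free operators $\mathcal J=Z^q\bar Z^{\bar q}$, where $Z$ is a chiral field with components $(z,\psi)$. For these,

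$$
\mathcal N=q!\,\bar q!,\qquad O=-\tfrac12\bar q(\bar q-1)\,z^q\bar z^{\bar q-2}\,\bar\psi\bar\psi .
$$

The operator $\bar\psi\bar\psi$ has spectral density $s/4\pi$, that is, norm $64\pi^2$. Hence $\mathcal N_O=16\pi^2\bar q(\bar q-1)\mathcal N$, and we obtain

$$
\Gamma=\frac{\mathcal NM_X^3}{8\pi}\,\frac{\bar q(\bar q-1)}{\Delta!\,(\Delta-1)!}\left(\frac{M_X}{4\pi}\right)^{2\Delta-4}.
\tag{7}
$$

This holds to all orders in the hidden-sector couplings. Unitarity requires $\bar q=0$ or $\bar q\ge1$, and the width vanishes only for $\bar q=0$ or $1$. In particular, a coupling to a non-conserved current of dimension $2+\gamma$ always gives a nonzero width. If the coupling is generated at a scale $M_*$, conformal dynamics reduces the width by a factor proportional to $(M_X/M_*)^{2\gamma}$.

Equation (7) can be compared with two results of Ref. [7]. For $\mathcal J=c\,\bar Q\bar Q'$ it gives their tree-level width $|c|^2M_X^3/8\pi$. Next let $\mathcal J$ be $c$ times the Konishi current of supersymmetric QCD at a weakly coupled fixed point. Then $\mathcal N=2N_cN_f|c|^2$, and $\gamma$ is the slope of the beta function [15], $\gamma=\alpha^2N_f(N_c^2-1)/(4\pi^2N_c)$. We find

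$$
\Gamma\simeq\frac{\mathcal N\gamma M_X^3}{32\pi}=\frac{(N_c^2-1)\,\alpha^2\,|2N_fc|^2M_X^3}{256\pi^3},
$$

which is their anomaly-induced width.

### B. Light sgoldstino

We now turn to the window (2). The only light hidden field is the goldstino multiplet $Z$. As in Refs. [8, 9], its charge restricts the theory to

$$
K=k_0+k_1|Z|^2-k_2|Z|^4+\cdots,\qquad W=w_0+w_1Z ,
\tag{8}
$$

where $k_i(X,\bar X)$ and $w_i(X)$ are arbitrary functions. We make a Kähler transformation, a holomorphic rescaling of $Z$ and a shift of $X$. The terms that matter are then

$$
\begin{aligned}
K&=|X|^2+|Z|^2-(1+bX+\bar b\bar X)\frac{|Z|^4}{\Lambda^2},\\
W&=m_{3/2}+\tfrac12MX^2+f(1+aX)Z,
\end{aligned}
\tag{9}
$$

with $f>0$ and two invariant complex couplings

$$
a=\partial_X\ln\frac{e^{k_0}w_1}{k_1},\qquad b=\partial_X\ln\frac{k_2}{k_1^2}.
\tag{10}
$$

Both couplings are present even when the two sectors communicate only through gravity. Let $\kappa=\partial_Xk_0$. For a minimal kinetic term, this is the complex conjugate of the original VEV of $X$.

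Consider first a sequestered sector, $K=-3\ln(e^{-k_0/3}-K_h/3)$, where $K_h$ and $w_1$ do not depend on $X$. For $\Lambda\ll1$, both $k_1$ and $k_2$ are proportional to $e^{k_0/3}$. Whatever dynamics generates $K_h$, we find

$$
a=2\kappa/3,\qquad b=-\kappa/3 .
\tag{11}
$$

Consider next a renormalizable O'Raifeartaigh model with a minimal Kähler potential. All its superpotential couplings are effectively multiplied by $e^{k_0/2}$. The quartic term arises from the one-loop Kähler potential $-\frac1{32\pi^2}{\rm Tr}\,\mathcal M^\dagger\mathcal M\ln\mathcal M^\dagger\mathcal M$ [16], where the mass matrix $\mathcal M$ is linear in $Z$. Rescaling the argument of the logarithm changes only terms at most quadratic in $Z$ and $\bar Z$. Thus $k_2\propto e^{k_0}$, and

$$
a=b=\kappa .
\tag{12}
$$

For $\Lambda\ll1$, the potential of the scalar component of $Z$ is

$$
V=f^2\left(1+\frac{4|Z|^2}{\Lambda^2}\right)-3m_{3/2}^2-2m_{3/2}f(Z+\bar Z).
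$$

Its minimum $Z=z_0$ with vanishing energy has [8, 10]

$$
f=\sqrt3\,m_{3/2},\qquad m_z^2=\frac{4f^2}{\Lambda^2},\qquad \frac{z_0}{\Lambda^2}=\frac1{2\sqrt3}.
\tag{13}
$$

The last relation is the origin of our bound. When $bX|Z|^4/\Lambda^2$ is expanded around $z_0$, the two-body operator $X\bar Z^2$ has the small coefficient $b\,m_{3/2}^2/m_z^2$, as noted in Ref. [9]. The three-body operator $XZ\bar Z^2$, however, has the coefficient $b/\sqrt3$ for every value of $\Lambda$. To turn this observation into a bound, we must include all the amplitudes that can interfere with it.

### C. Decay rates

Since $M_X\gg m_{3/2}$, the longitudinal gravitino can be replaced by the goldstino $\psi$ [17]. We compute at tree level and to first order in $1/\Lambda^2$, with massless final particles. The Appendix shows that the omitted terms are small.

At zeroth order in $1/\Lambda^2$, the heavy field is $X+afZ/M$. The mixing is therefore removed by $Z\to Z+\epsilon X$, with $\epsilon=\bar af/M$. The terms linear in $X$ become

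$$
\mathcal L=-\frac1{\Lambda^2}\int d^4\theta\,H\bar N+{\rm h.c.},\qquad H=X(bZ^2+2\epsilon Z),\qquad N=Z^2 .
\tag{14}
$$

The first-order amplitudes are obtained by evaluating this on the free fields. These are given by Eq. (3) and by $Z=z_0+z+\sqrt2\theta\psi-f\theta^2$. Writing $u=\epsilon+bz_0$, the components are

$$
\begin{aligned}
H&=X(bz_0^2+2\epsilon z_0+2uz+bz^2), & N&=(z_0+z)^2,\\
\psi_H&=2X(u+bz)\psi, & \psi_N&=2(z_0+z)\psi,\\
F_H&=-MH-2fX(u+bz)-bX\psi\psi,\quad & F_N&=-2f(z_0+z)-\psi\psi .
\end{aligned}
\tag{15}
$$

We insert them into $\int d^4\theta\,H\bar N=-H\Box\bar N-i\partial_\mu\bar\psi_N\bar\sigma^\mu\psi_H+F_H\bar F_N$, where $\Box\to-p^2$ and a total derivative has been dropped.

It is convenient to define the real parameter $r=m_z^2/(Mm_{3/2})$ and the combinations

$$
v=b+\frac r2\bar a,\qquad n=2v+r\bar b,\qquad t=\bar a+\bar b+\frac br .
\tag{16}
$$

Equation (13) then gives

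$$
u=vz_0,\qquad \frac f{\Lambda^2}=\frac{rM}{4\sqrt3},\qquad \frac{fz_0}{\Lambda^2}=\frac{m_{3/2}}2,\qquad \frac{bz_0^2+2\epsilon z_0}{\Lambda^2}=\frac{m_{3/2}}M(t-\bar b).
$$

We denote real and imaginary parts by the subscripts $R$ and $I$. On shell, the terms with two, three and four light fields are

$$
\mathcal L_2=-m_{3/2}X\left[(t+v)\bar\psi\bar\psi+Mt\,\bar z^2+Mn\,z\bar z\right]+{\rm h.c.},
\tag{17}
$$

$$
\mathcal L_3=-\frac X{\sqrt3}\left[z\left(-v\Box+\tfrac12r\bar bM^2\right)\bar z^2-2iv\,\partial_\mu\bar z\,\bar\psi\bar\sigma^\mu\psi+M(v+rb_R)\,z\bar\psi\bar\psi\right]+{\rm h.c.},
\tag{18}
$$

$$
\mathcal L_4=-\frac{bX}{\Lambda^2}\left[-z^2\Box\bar z^2-4iz\,\partial_\mu\bar z\,\bar\psi\bar\sigma^\mu\psi+\psi\psi\bar\psi\bar\psi+Mz^2\bar\psi\bar\psi\right]+{\rm h.c.}
\tag{19}
$$

There are no other decay modes at this order.

Let $\mathcal A$ be the matrix element of the coefficient of $X$ for a state of $k$ particles. The partial width is $S\,\Phi_k(M^2)\langle|\mathcal A|^2\rangle/4M_X$, where the brackets denote the phase-space average. The factor $S$ accounts for identical particles, and is doubled when the conjugate state is distinct. We number the particles in the order listed, set $x_{ij}=(p_i+p_j)^2/M^2$, and define

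$$
\Gamma_2=\frac{M_Xm_{3/2}^2}{8\pi},\qquad \Gamma_3=\frac{M_X^5}{4608\pi^3},\qquad \Gamma_4=\frac{M_X^7}{36864\pi^5\Lambda^4}.
\tag{20}
$$

With the averages given in the Appendix, the results are as follows.

$$
\begin{array}{l|l|c|l|c}
\text{mode}&|\mathcal A|^2&S&\text{width}&N_{3/2}\\ \hline
\bar\psi\bar\psi&4m_{3/2}^2M^2|t+v|^2&1&\Gamma_2|t+v|^2&2\\
\bar z\bar z&4m_{3/2}^2M^2|t|^2&1&\Gamma_2|t|^2&4\\
z\bar z&4m_{3/2}^2M^2n_R^2&1&\Gamma_2\,n_R^2&4\\ \hline
z\bar z\bar z&\frac13M^4|2vx_{23}+r\bar b|^2&1&\frac16\Gamma_3\left(|2v+3r\bar b|^2+2|v|^2\right)&6\\
\psi\bar z\bar\psi&\frac43M^4|v|^2x_{12}x_{23}&2&\Gamma_3|v|^2&4\\
z\bar\psi\bar\psi&\frac43M^4|v+rb_R|^2x_{23}&1&2\Gamma_3|v+rb_R|^2&4\\ \hline
zz\bar z\bar z&16(M/\Lambda)^4|bx_{34}+\bar bx_{12}|^2&\frac14&\frac1{10}\Gamma_4(2b_R^2+b_I^2)&8\\
\psi z\bar\psi\bar z&16(M/\Lambda)^4P&1&\frac1{10}\Gamma_4(2b_R^2+4b_I^2)&6\\
\psi\psi\bar\psi\bar\psi&64(M/\Lambda)^4b_R^2\,x_{12}x_{34}&\frac14&\frac1{10}\Gamma_4\,b_R^2&4\\
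zz\bar\psi\bar\psi&16(M/\Lambda)^4|b|^2x_{34}&\frac12&\frac12\Gamma_4|b|^2&6
\end{array}
$$

Here, apart from a parity-odd term that averages to zero,

$$
P=|b|^2(x_{14}x_{34}+x_{12}x_{23})-(b_R^2-b_I^2)(x_{12}x_{34}+x_{14}x_{23}-x_{13}x_{24}).
$$

The last column is the final number of gravitinos. Each sgoldstino decays into two of them, with width $m_z^5/(96\pi m_{3/2}^2)$. This mode dominates for $m_z\gg m_{3/2}$ if the couplings of $Z$ to the visible sector are Planck suppressed [8, 10], as we assume.

The table passes several checks. For $|r|\gg1$, the first and third lines reproduce the corresponding rates in Eqs. (33) and (39) of Ref. [8], after averaging over the two components of $X$. The three-body widths at $r=0$ sum to $4|b|^2\Gamma_3$, and the four-body widths sum to $|b|^2\Gamma_4$. These sums agree with Eq. (7) for $\mathcal J=bZ\bar Z^2/\sqrt3$ and $\mathcal J=b|Z|^4/\Lambda^2$, respectively. The whole first line is rederived in the Appendix without the goldstino approximation.

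The quantity that enters cosmology is the production rate $\mathcal R=\sum N_{3/2}\Gamma$, summed over the modes. In terms of $\xi=M_X^2/4\pi f$, we have $\Gamma_3=\xi^2\Gamma_2/12$ and $\Gamma_4=r^2\xi^4\Gamma_2/288$. Therefore

$$
\frac{\mathcal R}{\Gamma_2}=Q_2+\frac{\xi^2}{12}Q_3+\frac{31}{1440}\,r^2\xi^4|b|^2,
\tag{21}
$$

where

$$
\begin{aligned}
Q_2&=2|t+v|^2+4|t|^2+4n_R^2,\\
Q_3&=|2v+3r\bar b|^2+6|v|^2+8|v+rb_R|^2 .
\end{aligned}
\tag{22}
$$

The earlier estimates correspond to $Q_2$. The other two terms grow with $\xi$. For $M_X=2\times10^{13}$ GeV, one has $\xi\simeq77$ at $m_{3/2}=100$ TeV and $\xi\simeq7700$ at $m_{3/2}=1$ TeV.

### D. Lower bound

Individual amplitudes in Eq. (21) can vanish for suitable $r$ and $a$. They cannot all do so together, because Eq. (16) implies

$$
n-rt=b .
\tag{23}
$$

We first bound the three-body term. Substituting $r\bar b=n-2v$ and completing squares gives

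$$
Q_3=\tfrac{11}3n_R^2+30\left(v_R-\tfrac23n_R\right)^2+\tfrac{21}5n_I^2+30\left(v_I-\tfrac25n_I\right)^2\ \ge\ \tfrac{11}3|n|^2 .
\tag{24}
$$

Next we combine the two- and four-body terms. We use $Q_2\ge4|t|^2$, the inequality of arithmetic and geometric means, and Eq. (23):

$$
Q_2+\frac{31}{1440}r^2\xi^4|b|^2\ \ge\ \sqrt{\frac{31}{90}}\;\xi^2|b||rt|\ \ge\ \frac7{12}\,\xi^2|b|\left(|b|-|n|\right).
\tag{25}
$$

Adding the two contributions and minimizing over $|n|$, we find

$$
\frac{\mathcal R}{\xi^2\Gamma_2}\ \ge\ \frac{11}{36}|n|^2+\frac7{12}|b|\left(|b|-|n|\right)\ \ge\ \frac{161}{528}|b|^2\ \ge\ \frac3{10}|b|^2 .
$$

The gravitino mass cancels in $\xi^2\Gamma_2=M_X^5/384\pi^3$. Restoring $M_P$, we arrive at our main result,

$$
\boxed{\ \mathcal R\ \ge\ \frac{|b|^2}{1280\pi^3}\,\frac{M_X^5}{M_P^4}\ }
\tag{26}
$$

It holds for each real component of $X$, for all phases, and for all $m_z$ and $m_{3/2}$ in the window (2).

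Only the numerical constant in Eq. (26) could be improved. For $\xi\gg1$ at fixed $a/b$, the minimum of Eq. (21) lies at $|r|\ll1$, where

$$
\frac{\mathcal R}{|b|^2\Gamma_2}\simeq\frac6{r^2}+\frac32\xi^2+\frac{31}{1440}r^2\xi^4 .
\tag{27}
$$

The minimum value is $(3/2+\sqrt{31/60})\,\xi^2$, which is 7.4 times the bound. It is reached at $|r|\xi\simeq4.1$, or equivalently $\Lambda\simeq0.37\sqrt{M_XM_P}$.

Raising $m_z$ out of the window does not evade the bound. For $m_z\gtrsim M_X$, the pair width is at least of order $|a|^2M_X^3/32\pi M_P^2$ [5, 8]. This is far above Eq. (26) when $|a|\sim|b|$, as in Eqs. (11) and (12).

For $\xi\lesssim1$, a stronger statement holds for the average $\overline{\mathcal R}$ over the two components of $X$. The second component follows from $(a,b,r)\to(ia,ib,-r)$, under which $(t,v,n)\to(-it,iv,in)$. Hence $\overline Q_2=6|t|^2+2|v|^2+2|n|^2$. The Cauchy–Schwarz inequality gives

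$$
|b|^2=|n-rt|^2\le\left(\tfrac12+\tfrac16r^2\right)\overline Q_2,\qquad r^2|b|^2=|n-2v|^2\le\tfrac52\overline Q_2 .
$$

The first relation for $r^2\le3$ and the second for $r^2\ge3$ show that $\overline Q_2\ge|b|^2$. Thus

$$
\overline{\mathcal R}\ \ge\ \frac{|b|^2}{8\pi}\frac{M_Xm_{3/2}^2}{M_P^2}.
\tag{28}
$$

Terms of this size were known [5, 9]. Equation (28) shows that interference cannot remove them.

## III. Cosmology of gravitinos

### A. Gravitino abundance

We assume that $X$ dominates the universe and decays perturbatively, with no later entropy production. We also take its total width $\Gamma_X$ to be smaller than $m_{3/2}$, so that the rates computed in the vacuum apply [2]. To allow a direct comparison, we use the cosmological inputs of Ref. [3]. In particular, $T_R=(90/\pi^2g_*)^{1/4}\sqrt{\Gamma_XM_P}$ with $g_*=200$, and $T_R$ is a free parameter.

Each $X$ particle yields $\mathcal R/\Gamma_X$ gravitinos on average. The ratio of their number density to the entropy density is

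$$
Y^X_{3/2}=\frac34\frac{\mathcal R}{\Gamma_X}\frac{T_R}{M_X}=\frac1{192\pi}\left(\frac{90}{\pi^2g_*}\right)^{1/2}\frac{d_{\rm eff}^2M_X^2}{T_RM_P},
\tag{29}
$$

where $d_{\rm eff}^2=144\pi M_P^2\mathcal R/M_X^3$ replaces $d_{3/2}^2$ of Eq. (1). Equation (26) becomes

$$
d_{\rm eff}\ge0.106\,|b|\frac{M_X}{M_P},\qquad Y^X_{3/2}\ge2.9\times10^{-15}\,|b|^2\left(\frac{M_X}{10^{13}\,{\rm GeV}}\right)^4\left(\frac{10^6\,{\rm GeV}}{T_R}\right).
\tag{30}
$$

### B. Unstable gravitino

The total yield must lie below a value $Y_{\max}$. For $m_{3/2}\sim1$ TeV with hadronic decays, BBN gives $Y_{\max}\sim10^{-16}$ [18]. For $m_{3/2}\gtrsim100$ TeV, the abundance of the lightest superparticle (LSP) gives $Y_{\max}\simeq3.8\times10^{-12}\,(100\,{\rm GeV}/m_{\rm LSP})$.

Equation (30) then requires

$$
T_R\gtrsim2.9\times10^7\,{\rm GeV}\;|b|^2\left(\frac{M_X}{10^{13}\,{\rm GeV}}\right)^4\left(\frac{10^{-16}}{Y_{\max}}\right).
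\tag{31}
$$

Thermal scattering adds $Y^{\rm TH}_{3/2}\simeq1.1\times10^{-12}\,(T_R/10^{10}\,{\rm GeV})$. The sum of the two yields is at least $2(Y^X_{3/2}Y^{\rm TH}_{3/2})^{1/2}$, in which $T_R$ cancels. We obtain

$$
M_X\lesssim3\times10^{12}\,{\rm GeV}\;|b|^{-1/2}\left(\frac{Y_{\max}}{10^{-16}}\right)^{1/2}.
\tag{32}
$$

Unlike the limit derived from pair production, this one cannot be removed by adjusting the sgoldstino mass.

The new modes also matter when Eq. (32) is satisfied. Take $M_X=2\times10^{13}$ GeV, $T_R=10^9$ GeV and $m_{3/2}=100$ TeV, as considered in Ref. [9], and set $a=b=1$. The requirement $Y^X_{3/2}<10^{-12}$ means $d_{\rm eff}^2<1.7\times10^{-8}$. For $|r|\gg1$, the averaged two-body modes give $d_{\rm eff}^2\simeq153\,(m_z/M_X)^4$, which would allow $m_z$ up to $6.5\times10^{10}$ GeV. The four-body modes give

$$
d_{\rm eff}^2=\frac{31|b|^2}{1280\pi^4}\left(\frac{M_X}\Lambda\right)^4 ,
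\tag{33}
$$

which is about $9\times10^4$ times larger. Within the window (2), the upper limit on $m_z$ therefore drops to $4\times10^9$ GeV.

For a lighter, modulus-like field, Eq. (28) is the relevant bound. Let $\Gamma_X=d_{\rm tot}^2M_X^3/8\pi M_P^2$, and let the two components of $X$ be equally populated. Inserting $d_{\rm eff}^2\ge18|b|^2m_{3/2}^2/M_X^2$ into Eq. (29), we find

$$
M_X\gtrsim6\times10^7\,{\rm GeV}\left(\frac{|b|^2}{d_{\rm tot}}\right)^{2/3}\left(\frac{m_{3/2}}{1\,{\rm TeV}}\right)^{4/3}\left(\frac{10^{-16}}{Y_{\max}}\right)^{2/3}.
\tag{34}
$$

No choice of the sgoldstino mass in the window rescues a modulus below this limit.

### C. Stable gravitino

If the gravitino is the LSP and the hidden sector has the form (8), the same argument applies to the relic density. The two contributions are [3]

$$
\Omega^X_{3/2}h^2\simeq2.7\times10^8\,Y^X_{3/2}\left(\frac{m_{3/2}}{1\,{\rm GeV}}\right),\qquad \Omega^{\rm TH}_{3/2}h^2\simeq0.21\left(\frac{T_R}{10^{10}\,{\rm GeV}}\right)\left(\frac{100\,{\rm GeV}}{m_{3/2}}\right),
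$$

where the second corresponds to a gluino mass of 1 TeV. With Eq. (30), both $T_R$ and $m_{3/2}$ cancel in the product, and

$$
\Omega_{3/2}h^2\gtrsim8\times10^{-5}\,|b|\left(\frac{M_X}{10^{13}\,{\rm GeV}}\right)^2 .
\tag{35}
$$

The observed dark matter density thus requires $M_X\lesssim4\times10^{14}|b|^{-1/2}$ GeV. Constraints from free streaming can only strengthen this limit.

## IV. Conclusions and Discussion

We have determined how far gravitino production in heavy scalar decay can be suppressed by a light, charged sgoldstino. The complete leading-order rate is Eq. (21). Its two-body part can be reduced to order $M_Xm_{3/2}^2/M_P^2$, but the total obeys Eq. (26). The reason is that the vanishing of the vacuum energy ties the sgoldstino VEV to the strength of its stabilization. This leaves a three-body coupling of fixed gravitational size, which can be cancelled only at the cost of larger rates in other modes. For a superconformal hidden sector, Eq. (7) gives the exact size of the suppression.

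The qualitative conclusions of Ref. [3] therefore survive the cancellation in the pair amplitude. For the couplings (11) and (12), there is an unavoidable rate proportional to $|\langle X\rangle|^2$, the reheating temperature is bounded from both sides, and $M_X$ is bounded from above. The mass limit now scales as $|\langle X\rangle|^{-1/2}$. For example, an inflaton of mass $2\times10^{13}$ GeV is compatible with a TeV gravitino only if $|b|\lesssim0.02$, whatever the reheating temperature.

The result has three limitations. First, it needs $b\neq0$. For $b=0$ and $r\to0$, Eq. (21) tends to $\mathcal R=6|a|^2\Gamma_2$, so no bound of the form (26) exists. An unbroken symmetry acting on $X$ enforces $b=0$. So does an exactly additive low-energy Kähler potential, although Eq. (12) shows that additivity is lost when the quartic term arises at one loop.

Second, we have assumed a single light hidden multiplet with $m_z\gg m_{3/2}$. The Polonyi regime $m_z\sim m_{3/2}$ is not covered. The cosmological limits can also be relaxed by late entropy production.

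Third, our limits use only the couplings of $X$ to the hidden sector, and a given model may face stronger ones. Sgoldstino oscillations add gravitinos [8, 10]. Decays through the top Yukawa coupling, when present, impose a separate lower limit on $T_R$ [6]. These constraints depend on the initial conditions and on the visible sector, respectively, while Eq. (26) depends on neither.

## Appendix

**Phase-space averages.** Two-point functions multiply in position space, so the convolution of $\Phi_\Delta$ and $\Phi_{\Delta'}$ is $\Phi_{\Delta+\Delta'}$. Equation (5) also gives $s^j\Phi_2=(16\pi^2)^j\,j!\,(j+1)!\,\Phi_{2+j}$. For $k$ massless particles it follows that

$$
\langle x_{12}^j\,x_{34}^l\rangle=\frac{j!\,(j+1)!\;l!\,(l+1)!\;(k-1)!\,(k-2)!}{(k+j+l-1)!\,(k+j+l-2)!},
\tag{A1}
$$

with $l=0$ if $k=3$. The remaining averages follow from $\sum_{i<j}x_{ij}=1$ and permutation symmetry:

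$$
\begin{aligned}
k=3:&\quad\langle x_{12}\rangle=\tfrac13,\quad\langle x_{12}^2\rangle=\tfrac16,\quad\langle x_{12}x_{23}\rangle=\tfrac1{12};\\
k=4:&\quad\langle x_{12}\rangle=\tfrac16,\quad\langle x_{12}^2\rangle=\tfrac1{20},\quad\langle x_{12}x_{23}\rangle=\tfrac1{40},\quad\langle x_{12}x_{34}\rangle=\tfrac1{60}.
\end{aligned}
$$

**Neglected terms.** We again set $M_P=1$, introduce the conformal compensator $C\simeq1+m_{3/2}\theta^2$, and absorb it into $X$ and $Z$. The superpotential becomes

$$
C^3m_{3/2}+C^2fZ+C\left(\tfrac12MX^2+afXZ\right).
$$

The second term gives the tadpole that fixes $z_0$, which we have kept. The third gives a holomorphic mass to the heavy combination $X+afZ/M$ alone. It splits the real and imaginary parts of this field and induces no further mixing.

The compensator also appears in the quartic term. There it adds terms of order $m_{3/2}H$ to $F_H$ and $m_{3/2}N$ to $F_N$. These change the amplitudes at relative order $m_{3/2}/M_X$ or $z_0$. The remaining supergravity interactions, including exchange of the gravity multiplet, carry $1/M_P^2$ in place of $1/\Lambda^2$. Like $z_0$, their relative size is of order $\Lambda^2=12m_{3/2}^2/m_z^2$.

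Each further insertion of the quartic term costs one of the factors

$$
\frac{f^2}{\Lambda^2M_X^2}\sim\frac{m_z^2}{M_X^2},\qquad \frac{fz_0}{\Lambda^2M_X}\sim\frac{m_{3/2}}{M_X},\qquad \frac{z_0^2}{\Lambda^2}=\frac{m_{3/2}^2}{m_z^2},\qquad \frac{M_X^2}{16\pi^2\Lambda^2}.
$$

Higher-derivative operators cost $M_X^2/M_h^2$, with $M_h\lesssim4\pi\Lambda$. All these factors are small in the window (2). Higher powers of $|Z|^2$ add new final states, which only increase $\mathcal R$. Their effect on our modes is small if the quartic truncation of $K$ is accurate at field values $z_0$ and $f/M_X$, which we assume.

For $|a|\lesssim|b|$, cancellations do not amplify these corrections in Eq. (26). If $|r|\le1$, the corrections shift $n$, $v$ and $rt$ by a small fraction of $|b|$. If $|r|\ge1$, the first two terms of $Q_3$ already give $Q_3\ge\frac{27}5r^2|b|^2$. This is of the size of the individual terms, and implies the bound by itself.

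**Unitary gauge.** Let $G=K+\ln|W|^2$. A Minkowski vacuum satisfies $G^iG_i=3$ and $G^k\nabla_iG_k=-G_i$. Its scalar mass matrix is [5]

$$
\begin{aligned}
V_{i\bar j}&=m_{3/2}^2\left(\nabla_iG_k\nabla_{\bar j}G^k-R_{i\bar jk\bar l}G^kG^{\bar l}+K_{i\bar j}\right),\\
V_{ij}&=m_{3/2}^2\left(2\nabla_iG_j+G^k\nabla_i\nabla_jG_k\right).
\end{aligned}
$$

A real normal mode $\delta\phi^i=e^i\varphi/\sqrt2$ obeys $M^2K_{i\bar j}e^i=V_{i\bar j}e^i+V_{\bar i\bar j}\bar e^{\bar i}$. Its width into a gravitino pair is $|g|^2M_X^5/(288\pi m_{3/2}^2)$, where $g=G_ie^i$ [1, 5]. Contracting the mode equation with $G^{\bar j}$ gives the exact relation

$$
M^2g=m_{3/2}^2\left(2g-2\bar g-\mathsf R+\overline{\mathsf T}\right),
\tag{A2}
$$

where $\mathsf R=R_{i\bar jk\bar l}\,e^iG^{\bar j}G^kG^{\bar l}$ and $\mathsf T=e^iG^jG^k\nabla_i\nabla_jG_k$.

The cancellation due to mixing is already built into Eq. (A2), so its right-hand side is needed only at leading order. For the model (9) we have $e=(1,\epsilon)$, $G^Z=\sqrt3$ and $G^X=-3am_{3/2}/M$. The relevant tensor components are

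$$
\begin{aligned}
R_{Z\bar ZZ\bar Z}&=-4/\Lambda^2, & R_{X\bar ZZ\bar Z}&=-4bz_0/\Lambda^2,\\
\nabla_X\nabla_ZG_Z&=-6a+2(a+b)+2\bar b/r,\quad & \nabla_X\nabla_XG_Z&=-\sqrt3M/m_{3/2}.
\end{aligned}
$$

The three terms in $\nabla_X\nabla_ZG_Z$ are the $X$ derivatives of $G_{ZZ}$, $-\Gamma^Z_{ZZ}G_Z$ and $-\Gamma^X_{ZZ}G_X$, where $\Gamma^i_{jk}$ is the Kähler connection. These components give $\mathsf R=-6v$ and $\mathsf T=6\bar t$, so that $g=6(m_{3/2}/M)^2(t+v)$. The width is $\Gamma_2|t+v|^2$, in agreement with Sec. II C.

## References

[1] M. Endo, K. Hamaguchi and F. Takahashi, Phys. Rev. Lett. **96**, 211301 (2006); S. Nakamura and M. Yamaguchi, Phys. Lett. B **638**, 389 (2006).

[2] M. Kawasaki, F. Takahashi and T. T. Yanagida, Phys. Lett. B **638**, 8 (2006); Phys. Rev. D **74**, 043519 (2006).

[3] T. Asaka, S. Nakamura and M. Yamaguchi, Phys. Rev. D **74**, 023520 (2006), hep-ph/0604132.

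[4] M. Dine, R. Kitano, A. Morisse and Y. Shirman, Phys. Rev. D **73**, 123518 (2006).

[5] M. Endo, K. Hamaguchi and F. Takahashi, Phys. Rev. D **74**, 023531 (2006), hep-ph/0605091.

[6] M. Endo, M. Kawasaki, F. Takahashi and T. T. Yanagida, Phys. Lett. B **642**, 518 (2006).

[7] M. Endo, F. Takahashi and T. T. Yanagida, Phys. Rev. D **76**, 083509 (2007), arXiv:0706.0986.

[8] K. Nakayama, F. Takahashi and T. T. Yanagida, Phys. Lett. B **718**, 526 (2012), arXiv:1209.2583.

[9] K. Nakayama, F. Takahashi and T. T. Yanagida, arXiv:1404.2472.

[10] J. L. Evans, M. A. G. Garcia and K. A. Olive, JCAP **03** (2014) 022, arXiv:1311.0052.

[11] Y. Ema, K. Mukaida, K. Nakayama and T. Terada, JHEP **11** (2016) 184; E. W. Kolb, A. J. Long, E. McDonough, S. Verner and J. Wang, arXiv:2612.17657.

[12] X. Wang and T. T. Yanagida, arXiv:2611.37441.

[13] H. Georgi, Phys. Rev. Lett. **98**, 221601 (2007).

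[14] H. Osborn, Annals Phys. **272**, 243 (1999); D. Li and A. Stergiou, arXiv:1407.6354.

[15] D. Anselmi, M. T. Grisaru and A. Johansen, Nucl. Phys. B **491**, 221 (1997).

[16] M. T. Grisaru, M. Roček and R. von Unge, Phys. Lett. B **383**, 415 (1996).

[17] R. Casalbuoni, S. De Curtis, D. Dominici, F. Feruglio and R. Gatto, Phys. Lett. B **215**, 313 (1988).

[18] K. Kohri, T. Moroi and A. Yotsuyanagi, Phys. Rev. D **73**, 123511 (2006).
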